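# The Gang–Kim–Yoon torsion identity holds for small knots and fails in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang, Kim and Yoon conjectured that on a one-cusped hyperbolic 3-manifold, the inverse adjoint Reidemeister torsions sum to zero over a generic level set of any peripheral trace. We prove this for all small hyperbolic knots and all slopes, whenever the torsion is defined. For the same knots we prove their integrality conjecture for every non-boundary slope. We also show that the vanishing conjecture is false as originally stated.

## 1. Introduction

Let $M$ be a compact orientable 3-manifold with torus boundary whose interior is hyperbolic of finite volume. Put $\Gamma=\pi_1M$, $P=\pi_1\partial M$, $G=\mathrm{SL}_2(\mathbb C)$, $R=\operatorname{Hom}(\Gamma,G)$ and $X(M)=R/\!/G$.

For a slope $\gamma$, Porti's adjoint torsion $\operatorname{Tor}_\gamma$ is a rational function on the curves of irreducible characters [Po]. Bénard [Bé] assembled these functions into a rational 1-form. He bounded its vanishing order at certain ideal points from above, in terms of the Euler characteristic of a dual surface. To get identities from the residue theorem one needs a bound from below. Gang, Kim and Yoon predicted such identities from physics. Set

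$$I_g(z)=\sum_{\chi\ \text{irreducible},\ \operatorname{tr}_\gamma(\chi)=z}\big(d_\gamma\operatorname{Tor}_\gamma(\chi)\big)^{g-1},$$

where $d_\gamma=1$ if $\gamma$ vanishes in $H_1(M;\mathbb Z/2)$, and $d_\gamma=2$ otherwise.

**Conjectures [GKY].** *Suppose every component of the variety of irreducible characters is a curve. Then for every slope and generic $z$, we have $I_0(z)=0$ (vanishing) and $I_g(z)\in\mathbb Z[z^{d_\gamma}]$ for all $g\ge0$ (integrality).*

The torsion is defined on a curve only if $\dim H^1(M;\mathfrak g_\rho)=1$ at its generic point. This is Bénard's reducedness hypothesis, and it is implicit in the conjectures. **We assume it in Theorems A and B**, and verify it in Theorem C.

**Previous results.** Vanishing is known in the following cases:

- the figure-eight knot [GKY] and hyperbolic twist knots [Y1], for all slopes;
- hyperbolic two-bridge knots, for the meridian [Y2], with an extension to connected sums [PY];
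- hyperbolic once-punctured torus bundles of tunnel number one [TrY].

Integrality is known for twist knots with the meridian [TTY] and, outside the hyperbolic setting, for torus knots [TeY, MT]. These results rest on explicit formulas for the torsion.

**New results.** Recall that $M$ is *small* if every closed incompressible surface in it is boundary parallel. Then $b_1(M)=1$ and $\dim X(M)=1$ [CCGLS].

**Theorem A.** *Let $M$ be small. Assume that $H^1(M;\mathbb C_\lambda)=0$ for all but finitely many $\lambda\in\operatorname{Hom}(\Gamma,\mathbb C^*)$. Then $I_0(z)=0$ for every slope and generic $z$.*

The second assumption is automatic if $H_1(M)=\mathbb Z$, since the Alexander polynomial is then nonzero.

**Theorem B.** *Let $M$ be small with $H_1(M)=\mathbb Z$, and suppose $\gamma$ is not a boundary slope. Then $d_\gamma\operatorname{Tor}_\gamma$ is integral over $\mathbb Z[\operatorname{tr}_\gamma]$, and $I_g(z)\in\mathbb Z[z^{d_\gamma}]$ for all $g\ge 0$.*

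The meridian of a small knot in $S^3$ is not a boundary slope [CGLS, Theorem 2.0.3], so Theorem B applies to it.

**Theorem C.** *The vanishing conjecture fails for the manifold obtained by $0$-filling one component of the two-bridge link $\mathfrak b(24,5)$.*

We do not settle the conjectures for non-small knots in $S^3$, nor integrality at boundary slopes.

**Method.** We describe $R$ by a large redundant system of equations. The torsion form becomes a local cohomology class on a compactification of this system. Its order along a boundary divisor is at least $-\chi(L)-1$, where $L$ is a 2-complex immersed in a spine of $M$. The redundancy forces the points at infinity to approximate actions of $\Gamma$ on trees, and hyperbolicity then forces $\chi(L)<0$.

Several ingredients are borrowed. The spaces in §3 are versions of Lafforgue's compactifications of $\mathrm{PGL}_2^n/\mathrm{PGL}_2$. Lemma 2 follows Wise's work on sectional curvature of 2-complexes. The complexes $L$ are leaves of systems of isometries, as in Rips theory. Quotients like the one in §4 were studied by Manon and by Biswas–Lawton–Ramras. Lemma 5 adapts the roots-of-unity argument of [CCGLS].

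In §§2–6, $M$ is as in Theorem A.

## 2. Trees and immersions

An action on an $\mathbb R$-tree is *nontrivial* if it has no global fixed point.

**Lemma 1.** *There is a basis $b,c$ of $P$ such that in every nontrivial action of $\Gamma$ on an $\mathbb R$-tree $T$:*

1. *$b$ and $c$ are hyperbolic and translate a common axis in the same direction;*
2. *some nondegenerate arc is fixed by a nonabelian subgroup.*

*Proof.* Part 2 is a theorem of Morgan and Shalen [MS], since $M$ has no essential disc, annulus or torus.

For part 1 we use another theorem from [MS]. Suppose the group of a closed orientable irreducible 3-manifold $N$ acts nontrivially on an $\mathbb R$-tree. Then $N$ contains an incompressible branched surface admitting positive weights, such that the group of each complementary component fixes a point.

Suppose $P$ fixes a point of $T$. Glue two copies of $M$ so that no boundary slopes match. This is possible because there are finitely many such slopes (Hatcher; see [JS]). By smallness, every connected incompressible surface in the resulting manifold $N$ is parallel to the gluing torus. Gluing copies of $T$ at the fixed point of $P$ extends the action to $\pi_1N=\Gamma*_P\Gamma'$, with $\Gamma'$ fixing that point.

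The branched surface for this action carries a two-sided surface with positive weights. This surface is incompressible [FO], so it consists of parallel tori, and it cuts off a copy of the first $M$. That copy is a union, along annuli, of complementary components and of $I$-bundles with horizontal boundary in $\partial M$. Since $\Gamma$ does not split over a cyclic group, one piece carries all of $\Gamma$. The $I$-bundles carry only virtually abelian groups. Hence $\Gamma$ fixes a point, a contradiction.

So $P$ translates an axis by a nonzero homomorphism $\tau:P\to\mathbb R$. Fix a one-vertex triangulation of $M$ and a point $o$ on the axis. The numbers $d(o,eo)$, for edges $e$, are the edge weights of an admissible real solution of the normal surface equations, because any four points of $T$ span a tree. On $\partial M$ these weights are $|\tau(e)|$. This solution is a projective limit of embedded normal surfaces, and these have finitely many boundary slopes [JS]. So $\ker\tau$ is one of finitely many slopes. Choose a basis $b,c$ whose closed positive cone contains none of them. ∎

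Let $Y$ be the 2-complex dual to the Epstein–Penner decomposition of $M$ into convex ideal polyhedra [EP]. It is a spine of $M$. An *immersion* is a combinatorial map that is injective on vertex links.

**Lemma 2.** *Let $L\to Y$ be an immersion, with $L$ finite and connected. If $\chi(L)>0$, then $L$ is contractible. If $\chi(L)=0$, then $L\to Y$ is a covering or $\pi_1L$ is virtually abelian.*

*Proof.* The link of a vertex of $Y$ is the dual graph of an ideal polyhedron. Give each corner of $Y$ the corresponding exterior dihedral angle. The interior angles around an edge of the decomposition sum to $2\pi$, so the 2-cells are flat. By [Ri], every circuit in a link has total angle at least $2\pi$. Equality holds only for *facial* circuits, those that encircle one ideal vertex.

Collapse $L$ as far as possible, and suppose the result is not a point. Then no link is a single point or has a vertex of valence one. The Gauss–Bonnet formula is

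$$2\pi\chi(L)=\sum_{\text{links }\Lambda}\big(2\pi-\pi\chi(\Lambda)-\operatorname{angle}(\Lambda)\big).$$

An isolated point of $\Lambda$ contributes $\pi$ to $\pi\chi(\Lambda)+\operatorname{angle}(\Lambda)$. Any other component cuts the sphere into $k$ discs, each of perimeter at least $2\pi$. It therefore contributes at least $\pi(2-k)+\pi k=2\pi$. Equality holds only for a facial circuit or the full link.

Hence $\chi(L)\le0$. If $\chi(L)=0$, each link is a pair of points, a facial circuit, or full. The vertices of these three types have valence $0$, $2$ and at least $3$, so the type is constant on $L$. The collapsed complex is then a circle, a closed surface with $\chi=0$, or a covering of $Y$. In the last case it is all of $L$. ∎

**Lemma 3.** *Every finite connected subcomplex of $\widetilde Y$ is contained in a finite contractible complex $B$ whose immersion into $Y$ extends the projection.*

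*Proof.* Attach van Kampen diagrams to kill the fundamental group, and fold until the map to $Y$ is an immersion. Folding is $\pi_1$-surjective, so the result $B$ is simply connected. Thus $\chi(B)\ge1$, and $B$ is contractible by Lemma 2. The original subcomplex embeds in $B$ because its inclusion into $\widetilde Y$ factors through $B$. ∎

## 3. Configurations of frames

For a finite set $W$ let $G_W=G\backslash G^W$. It has dimension $3(|W|-1)$, matrix coordinates $g_{u,u'}=g_u^{-1}g_{u'}$, and a Haar form $\Omega_W$. Sending a tuple to the curve $\{(g_u^{-1}x)_u:x\in\mathbb P^1\}$ identifies $G_W/\{\pm1\}^W$ with the interior of the space of stable maps

$$\overline G_W=\overline M_{0,0}\big((\mathbb P^1)^W,(1,\dots,1)\big).$$

These maps have no automorphisms, so $\overline G_W$ is smooth and projective [FP]. It has the following properties.

- **(F1)** The boundary $D_W$ has simple normal crossings. Its components $D_{I|J}$ are indexed by partitions of $W$ into two nonempty parts. Those through a given point correspond to the edges of the dual tree of the curve, on which the labels $W$ are placed.
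- **(F2)** If $|W|=2$, then $\overline G_W=\mathbb P(\mathrm{Mat}_2)$ and $D_W=\{\det=0\}$.
- **(F3)** For $W'\subset W$ there is a forgetful morphism. It pulls $D_{I'|J'}$ back to the sum of the $D_{I|J}$ that induce $I'|J'$.
- **(F4)** $\Omega_W$ trivializes $K(2D_W)$, where $K$ is the canonical bundle.

To check the multiplicities in (F3) and (F4), note that near a general point of $D_{I|J}$ the space is $\overline G_I\times\mathbb P^3\times\overline G_J$. The middle coordinate is $g_{u,u'}$ for any $u\in I$ and $u'\in J$. The Haar form on $\mathbb P^3$ has a double pole along $\{\det=0\}$.

We use the log product [KS, §1]. Blow up $\overline G_W\times\overline G_W$ along the product of the ideals of the $D_{I|J}\times D_{I|J}$. Remove the strict transforms of $D_W\times\overline G_W$ and $\overline G_W\times D_W$, and call the result $N^0_W$. It is smooth over either factor, and the two pullbacks of each $D_{I|J}$ agree on it. It is universal for this last property. The diagonal lifts to it, with conormal bundle $\Omega^1(\log D_W)$.

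To keep track of signs, let $N_W$ be the normalization of $N^0_W$ in $(G_W\times G_W)/\{\pm1\}^W$, where the action is diagonal. Represent the two copies $g_{u,u'},g'_{u,u'}$ projectively by nowhere zero local matrices $A,A'$. Then $\det A'/\det A$ is a unit, and $N_W$ is obtained by adjoining square roots of these units. So $N_W\to N^0_W$ is étale.

The diagonal of $G_W$ closes up to a copy $\Delta_W\subset N_W$ of $\overline G_W$. On $N_W$ we scale $A'$ so that $(g_{u,u'},g'_{u,u'})$ is proportional to $(A,A')$. Then

$$A'-A\ \text{ vanishes on }\Delta_W. \tag{1}$$

## 4. A compactification of $R$

### The model

Let $B\to Y$ be as in Lemma 3. We call $B$ *large* if it contains a sufficiently large subcomplex of $\widetilde Y$. For a cell $\sigma$ of $Y$, let $B_\sigma$ be the set of cells of $B$ over $\sigma$, and put $n_\sigma=3(|B_\sigma|-1)$. Each incidence of a cell $\sigma'$ in the boundary of $\sigma$ gives an injection $B_\sigma\to B_{\sigma'}$.

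Put $U=\prod_vG_{B_v}$, the product over the vertices of $Y$. The two ends of an edge $e$ give two maps $U\to G_{B_e}$. The *edge equations* say that these maps agree.

A solution of the edge equations is a $G$-connection on $Y$ with a parallel frame over $B$. The connection is flat because every face of $Y$ lifts to $B$. Since $B$ is simply connected, the solution set is $R$.

Fix a vertex $v_0$ of $Y$. Label the element $u^{-1}\tilde v_0$ of $B_{v_0}$ by $u\in\Gamma$. For large $B$, any prescribed finite subset of $\Gamma$ occurs among the labels. On $R$ we have $g_{u,u'}=\rho(u^{-1}u')$. Write $\gamma=b^kc^l$ and put

$$z_u=\operatorname{tr}g_{1,u},\qquad m=z_b^kz_c^l .$$

Choose a smooth projective compactification $\overline U$ with normal crossing boundary. We require that $m$, the maps to the $\overline G_{B_v}$, and the maps to the blown-up squares of the $\overline G_{B_e}$ all extend to morphisms. Let $V\supset U$ be the open set that maps into every $N^0_{B_e}$. Since $V$ is normal, these maps lift to $\phi_e:V\to N_{B_e}$. Define

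$$Z=\bigcap_e\phi_e^{-1}(\Delta_{B_e}).$$

Then $Z$ is closed in $\overline U$, and $Z\cap U=R$. For each cell $\sigma$, the divisor $D_{B_\sigma}$ has a well-defined pullback $D_\sigma$ to $V$.

Applying (1) along a loop in $Y$ gives the following, for $u,u',w$ in any prescribed finite set and $B$ large.

- **(E)** The matrices $g_{u,u'}$ and $g_{wu,wu'}$ have the same polar divisor on $V$. If $t$ is its local equation at $p\in Z$, then $t\,g_{u,u'}$ and $t\,g_{wu,wu'}$ have the same nonzero value at $p$.

We call this value $A_{u^{-1}u'}$. It is defined up to a scalar.

### Stability

Fix a finite set $S\subset\Gamma$ with $|S|\ge12$. It should contain $b$ and the generators determined by a maximal tree in $Y$. Let $Q=\{[A:t]:\det A=t^2\}\subset\mathbb P^4$, a compactification of $G$. The matrices $g_{1,s}$ define a morphism $\psi:\overline U\to Q^S$.

Linearize conjugation on $Q^S$ with weight $|S|$ on the factor $b$ and weight $1$ on the others. Let $\pi:(Q^S)^{ss}\to\mathcal X$ be the GIT quotient. It is normal and projective, of dimension $n=3|S|-3$, and it contains $G^S/\!/G$ as an affine open set. Put $Z^{ss}=Z\cap\psi^{-1}\big((Q^S)^{ss}\big)$. We need three facts.

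- **(S1)** At a semistable point, $A_b$ is not nilpotent. This follows from the Hilbert–Mumford criterion, since the weight of $b$ exceeds the sum of the others.
- **(S2)** If $\det A_s=0$ at a semistable point, then some product of at most three of the matrices, including $A_s$, has nonzero trace. Indeed, traces of products of length at most three and the coordinates $t$ generate the invariants.
- **(S3)** $\pi$ is a principal $\mathrm{PGL}_2$-bundle outside codimension two in $\mathcal X$. At a strictly semistable point, at least half of the matrices preserve a common line. These points, and those with nontrivial stabilizer, have codimension at least five in $Q^S$.

### Leaves

Let $p\in Z\setminus U$. A *weighting at $p$* assigns nonnegative integer lengths, not all zero, to the edges of the dual trees of the images of $p$ in the $\overline G_{B_v}$. We require that, for each edge $e$ of $Y$, the two induced pseudometrics on $B_e$ agree.

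Each $B_\sigma$ then spans a finite metric tree $T_\sigma$, and incidences induce isometric embeddings. Subdivide these trees into unit segments. The *leaf complex* $L$ has one cell over $\sigma$ for each unit segment of $T_\sigma$, attached by these embeddings. It immerses in $Y$. Each component of $L$ is the leaf complex of another weighting at $p$, obtained by collapsing all other segments.

A boundary divisor $E$ of $V$ through $p$ gives the weighting with lengths $\operatorname{ord}_ED_{I|J}$. For this weighting,

$$\chi(L)=\sum_\sigma(-1)^{\dim\sigma}\operatorname{ord}_ED_\sigma. \tag{2}$$

**Proposition 4.** *For large $B$ and every $p\in Z^{ss}\setminus U$:*

1. *$A_b$ and $A_c$ are multiples of a single rank one idempotent $\varpi$;*
2. *every weighting at $p$ has $\chi(L)<0$.*

*Proof.* Take a weighting at $p$, with pseudometric $d$ on the labels, and put $\lambda=\max_{s\in S}d(1,s)$. Composing the edge identifications along a loop representing $w^{-1}$ gives a partial isometry of $T_{v_0}$, which we call *transport*. It takes the label $u$ to $wu$. So $d$ is left invariant on any prescribed finite set.

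We have $\lambda>0$. To see this, lift the maximal tree to get a reference vertex in each $B_v$. If $\lambda=0$, every edge of $Y$ has a lift whose ends are at distance zero from the reference vertices. The distance to the reference vertex is then constant along all edges of $B$. It therefore vanishes, and so does the weighting.

By (F2), (F3) and the multiplicativity of the determinant,

$$A_{u^{-1}u'}A_{u'^{-1}u''}\ne0\ \Longrightarrow\ d(u,u'')=d(u,u')+d(u',u''). \tag{3}$$

Apply (S2) to an $s$ with $d(1,s)=\lambda$. It gives a word $w$ of length at most three with

$$d(1,w^2)=2d(1,w)\ge2\lambda. \tag{4}$$

Now suppose part 1 or part 2 fails for a sequence $B_i$ containing an exhausting sequence of subcomplexes of $\widetilde Y$. Choose weightings at the offending points. For part 2, choose them with $L_i$ connected and $\chi(L_i)\ge0$.

A subsequence of $d_i/\lambda_i$ converges to a left invariant pseudometric on $\Gamma$ satisfying the four point condition. It is realized by an orbit $\Gamma o$ spanning an $\mathbb R$-tree $T$. By (4), some element is hyperbolic. So Lemma 1 applies.

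*Part 1.* By (S1) and (3), $d(o,b^2o)=2d(o,bo)$. Thus $o$ lies on the common axis of $b$ and $c$. They translate in the same direction, so for large $i$,

$$d_i(b^{\pm1},c^{\pm1})<d_i(b^{\pm1},1)+d_i(1,c^{\pm1}),$$

with the same sign throughout. By (3), $\operatorname{adj}(A_b)A_c=0=A_b\operatorname{adj}(A_c)$. So $A_b$ and $A_c$ have rank one, with the same image and kernel. They are not nilpotent, so part 1 holds after all.

*Part 2.* Suppose $L_i\to Y$ is a covering. Then every transport is an isometry of the whole finite tree $T_{v_0}$. But (4) says that one of them is hyperbolic, which is impossible. By Lemma 2, $\pi_1L_i$ is therefore virtually abelian, and its image in $\Gamma$ is abelian.

Let $H\le\Gamma$ fix a nondegenerate arc $J\subset T$. We may assume $J\subset[uo,u'o]$. Let $J_i$ be the corresponding segment between the labels $u,u'$ in the $i$-th tree. For a given element of $H$ and large $i$, transport is defined on $J_i$ and moves its points by $o(\lambda_i)$. Away from the ends of $J_i$, it is therefore a translation along $J_i$.

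Transport around the commutator of two such loops thus fixes the middle third of $J_i$. So this commutator lifts to a closed loop in $L_i$, based at a unit segment containing the midpoint of $J_i$. It follows that any two commutators in $H$ commute. Then $H$ is solvable, hence abelian, as it is a torsion-free Kleinian group. This contradicts Lemma 1. ∎

Let $p\in Z^{ss}\setminus U$. Part 1 shows that $1/z_b$ and $1/z_c$ are regular at $p$. Together with (E), it also gives

$$z_b^{-i}z_c^{-j}\,g_{1,b^ic^j}\ \text{ is regular at }p,\text{ with value }\varpi. \tag{5}$$

Here $(i,j)\neq(0,0)$ ranges over any prescribed finite set of pairs of nonnegative integers.

**Lemma 5.** *For large $B$ and $p\in Z^{ss}\setminus U$, the value $m(p)$ is $0$, $\infty$ or a root of unity.*

*Proof.* Restrict all functions to a holomorphic disc centred at $p$ and otherwise contained in $U$. For nonzero meromorphic germs, put

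$$\{f,g\}=\big(f^{\operatorname{ord}g}/g^{\operatorname{ord}f}\big)(0)\in\mathbb C^*/\text{torsion},$$

written additively. This symbol is bilinear and alternating. It depends only on leading terms up to sign, and $\{f,1-f\}=0$.

Triangulate $M$ so that $\partial M$ has one vertex and edges $b,c,bc$, while every other edge has distinct endpoints. Barycentric subdivision relative to the boundary achieves this. Choose a generic vector $\mathbf v_x\in\mathbb C^2$ for each vertex $x$. To a lifted edge from $u\tilde x$ to $u'\tilde x'$ assign $\det(\mathbf v_x,g_{u,u'}\mathbf v_{x'})$. By (E), (5) and genericity, its leading term $\ell$ depends only on the edge of $M$, up to sign.

Define a 2-cochain on $M$ by

$$\eta_{012}=\{\ell_{01},\ell_{12}\}+\{\ell_{12},\ell_{02}\}+\{\ell_{02},\ell_{01}\}.$$

Its coboundary on a tetrahedron is

$$\pm\left\{\frac{\ell_{01}\ell_{23}}{\ell_{02}\ell_{13}},\ \frac{\ell_{03}\ell_{12}}{\ell_{02}\ell_{13}}\right\},$$

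which vanishes by the Plücker relation. Hence $\eta[\partial M]=0$.

By (5), the boundary edges have the leading terms of $\kappa z_b$, $\kappa z_c$ and $\kappa z_bz_c$, for one constant $\kappa\ne0$. So $\eta[\partial M]=\pm2\{z_b,z_c\}$, and $\{z_b,z_c\}=0$. If $m(p)\ne0,\infty$, then $(k,l)$ is proportional to the nonzero vector $(\operatorname{ord}z_c,-\operatorname{ord}z_b)$. Thus $m(p)$ is a root of unity. ∎

## 5. The torsion as a local cohomology class

Call a character *good* in either of two cases:

- it is irreducible, lies on a curve of $X(M)$, and has $\dim H^1(M;\mathfrak g_\rho)=1$;
- it equals $\lambda+\lambda^{-1}$, with $H^1(M;\mathbb C_{\lambda^{\pm2}})=0$.

By our hypotheses, all but finitely many characters are good. Over a good character, $R$ is smooth of dimension $4$ in the first case and $3$ in the second.

At a good irreducible character, the sign-refined torsion of the cochain complex is an isomorphism $H^2(M;\mathfrak g_\rho)^*\to H^1(M;\mathfrak g_\rho)^*$. For $\beta\in P$, let $\rho(\beta)_0$ be the traceless part of $\rho(\beta)$. Let $\omega_\beta$ be the image of the functional $\rho(\beta)_0\otimes[\partial M]$.

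This is a regular 1-form on the good irreducible locus. Up to a constant, it is Bénard's form times the difference of the eigenvalues of $\beta$. The functional $\rho(\gamma)_0\otimes\gamma$ is $d\operatorname{tr}_\gamma$, so Porti's definition reads

$$d\operatorname{tr}_\gamma=\operatorname{Tor}_\gamma\cdot\,\omega_\gamma. \tag{6}$$

For $\alpha\in P$ we have $\rho(\alpha\gamma)_0-\rho(\alpha\gamma^{-1})_0=\operatorname{tr}\rho(\alpha)\,\rho(\gamma)_0$. Therefore

$$\omega_{\alpha\gamma}-\omega_{\alpha\gamma^{-1}}=\operatorname{tr}_\alpha\cdot\,\omega_\gamma. \tag{7}$$

We now extend $\omega_\beta$ over all of $Z$. Consider the derived tensor product

$$\mathcal A=\bigotimes_e^{\mathbf L}\mathbf L\phi_e^*\mathcal O_{\Delta_{B_e}} .$$

It is a commutative algebra in the derived category of $V$, supported on $Z$. Locally it is the Koszul complex of the edge equations. Each type of cell contributes one factor to our class.

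**Vertices.** Let $\partial V$ be the reduced boundary of $V$. Logarithmic forms pull back to logarithmic forms. So by (F4), $\Omega_U=\prod_v\Omega_{B_v}$ is a section of $K_V(\partial V+\sum_vD_v)$.

**Edges.** The normal bundle of $\Delta=\Delta_{B_e}$ has determinant $K(D)^{-1}$. Hence

$$\operatorname{Ext}^{n_e}\big(\mathcal O_\Delta,\mathcal O(-D)\big)=H^0\big(\Delta,K(2D)^{-1}\big),$$

and this group contains $\Omega_{B_e}^{-1}$. Pulling back and tensoring gives

$$\theta:\mathcal A\to\mathcal O_V\Big(-\sum_eD_e\Big)\Big[\sum_en_e\Big].$$

**Faces.** Let $r$ be a face with $q$ corners. The corners give a map from $V$ to the $q$-fold log product $N^0_{B_r}\times_{\overline G_{B_r}}\dots\times_{\overline G_{B_r}}N^0_{B_r}$ of $\overline G_{B_r}$. The sides of $r$ give $q$ partial diagonals there. Any $q-1$ of them meet transversally in the small diagonal, which lies in the remaining one.

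The derived tensor product of their structure sheaves therefore has lowest cohomology sheaf $\Lambda^{n_r}\Omega^1(\log D)=K(D)$, in degree $-n_r$. Its pullback to $V$ maps to $\mathcal A$, because each edge equation implies the corresponding equation on $B_r$. The section $\Omega_{B_r}$ of $K(2D)$ thus gives

$$\epsilon_r\in H^{-n_r}\big(V,\mathcal A(D_r)\big).$$

**The cusp.** Let $\beta=xy$, where $x=b^i$ and $y=c^j$ with $i,j>0$. Since $g_{1,x}g_{x,xy}=g_{1,y}g_{y,xy}$, we have on all of $U$

$$\operatorname{tr}\big(g_{1,x}(g_{x,xy}-g_{1,y})\big)-\operatorname{tr}\big(g_{1,y}(g_{y,xy}-g_{1,x})\big)=0. \tag{8}$$

Write each difference as a telescoping sum along a loop in $Y$. After clearing poles, the summands are pullbacks of the sections (1).

For each edge $e$, the sections that occur define a two-term complex $[\mathcal F_e\to\mathcal O_V]$ mapping to $\mathbf L\phi_e^*\mathcal O_{\Delta_{B_e}}$. Hence $[\bigoplus_e\mathcal F_e\to\mathcal O_V]$ maps to $\mathcal A$. The relation (8) is a cycle of this complex, and it defines

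$$\epsilon_\beta\in H^{-1}\big(V,\mathcal A(\Pi_\beta)\big).$$

Here $\Pi_\beta$ is the sum of the polar divisors of $g_{1,x}$ and $g_{1,y}$.

We have $\sum_\sigma(-1)^{\dim\sigma}n_\sigma=3\chi(B)-3\chi(Y)=3$. The product of all these factors is therefore a class with supports

$$\xi_\beta=\Omega_U\cdot\theta\Big(\epsilon_\beta\prod_r\epsilon_r\Big)\in H_Z^{\dim V-4}\Big(V,\ K_V\Big(\partial V+\sum_\sigma(-1)^{\dim\sigma}D_\sigma+\Pi_\beta\Big)\Big).$$

By (2) and Proposition 4, the divisor $\partial V+\sum_\sigma(-1)^{\dim\sigma}D_\sigma$ has nonpositive coefficient along every component that meets $Z^{ss}$. Thus

$$\text{near }Z^{ss},\ \ \xi_\beta\text{ defines a class with coefficients in }K_V(\Pi_\beta). \tag{9}$$

**Lemma 6.** *Over good reducible characters, $\xi_\beta$ vanishes. Over good irreducible characters, it is the Gysin image of the 4-form $\kappa_\beta\,\omega_\beta\wedge dg$ on $R$. Here $dg$ is the Haar form on conjugation orbits, and $\kappa_\beta\ne0$ is a constant, the same on all components.*

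*Proof.* In the first case $Z$ has codimension $\dim V-3$, and local cohomology vanishes below that degree.

In the second case, put $C^a=\bigoplus_{\dim\sigma=a}TG_{B_\sigma}$, with tangent spaces taken at $\rho$. Write the variation of a frame $g_u$ as $g_uX_u$ with $X_u\in\mathfrak g$. This gives an exact sequence of complexes, compatible with the Haar volumes:

$$0\to C^*(Y;\mathfrak g_\rho)\to C^*(B;\mathfrak g)\to C^*\to0. \tag{10}$$

The middle complex has constant coefficients, so it does not depend on $\rho$. Since $B$ is contractible, $H^0(C)=T_\rho R$ is an extension of $H^1(M;\mathfrak g_\rho)$ by $\mathfrak g$. Moreover $H^1(C)=H^2(M;\mathfrak g_\rho)$ and $H^2(C)=0$.

The map $C^0\to C^1$ is the derivative of the edge equations. Each $\epsilon_r$ is locally a wedge product of $n_r$ Koszul cycles, obtained by telescoping coordinates of $G_{B_r}$ around $r$. The linear parts of these cycles form the map $C^1\to C^2$.

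It remains to find the linear part of $\epsilon_\beta$. Represent a cocycle of $C^1$ by $\eta\in C^1(B;\mathfrak g)$. Then $d\eta$ is the pullback of some $\vartheta\in C^2(Y;\mathfrak g_\rho)$. Write $\eta(u,u')$ for the sum of $\eta$ along the lifted loop from $u$ to $u'$. The first difference in (8) varies by $\rho(y)\eta(y,xy)-\eta(1,x)\rho(y)$, and the second varies symmetrically. So the linear part is

$$\operatorname{tr}\Big(\rho(\beta)\big[\eta(1,y)+\eta(y,xy)-\eta(x,xy)-\eta(1,x)\big]\Big)=\pm ij\,\big\langle\vartheta,\rho(\beta)_0\otimes[\partial M]\big\rangle .$$

The equality is Stokes' formula. The closed path bounds a disc in $B$, whose image is a torus homotopic to a degree $ij$ cover of $\partial M$.

The solution scheme is smooth at $\rho$. In a suitable local frame, the edge equations therefore consist of $\dim V-4$ coordinate functions followed by zeros. In this frame, $\xi_\beta$ is visibly the Gysin image of the volume form on $T_\rho R$ given by the determinant of

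$$0\to T_\rho R\to C^0\to C^1\xrightarrow{(d,\epsilon_\beta)}C^2\oplus\mathbb C\to0 .$$

This form is zero when the last map is not onto. By multiplicativity of torsion in (10), it is a constant multiple of $\omega_\beta\wedge dg$. The constant depends only on $ij$, on the complex $C^*(B;\mathfrak g)$, and on dimensions and orderings. ∎

We rescale $\xi_\beta$ so that $\kappa_\beta=1$.

## 6. Proof of Theorem A

Take $\alpha=(bc)^N$ with $N>|k|,|l|$. Choose $N$ divisible by the order of every root of unity that is an eigenvalue of $bc$ at one of the finitely many bad characters. Then $\operatorname{tr}_\alpha$ vanishes only at good characters. Now take $B$ large.

Choose $z_0\in\mathbb C$ avoiding:

- the values of $\operatorname{tr}_\gamma$ at bad characters;
- the critical values of $\operatorname{tr}_\gamma$ on the good irreducible locus;
- the numbers $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity.

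This excludes a countable set. Since $I_0$ is a rational function, it suffices to prove $I_0(z_0)=0$. Put

$$h=z_{\alpha\gamma}-z_0z_\alpha+z_{\alpha\gamma^{-1}},\qquad \xi=\frac{\xi_{\alpha\gamma}-\xi_{\alpha\gamma^{-1}}}{h}.$$

On $R$ we have $h=\operatorname{tr}_\alpha\cdot(\operatorname{tr}_\gamma-z_0)$. Let $\Phi\subset R$ be its zero set.

**No poles at infinity.** Let $p\in Z^{ss}\setminus U$. By (5), $z_{\alpha\gamma^{\pm1}}=u_\pm m^{\pm1}z_\alpha$, where $u_\pm$ is regular and $u_\pm(p)=1$. Thus

$$\frac{z_{\alpha\gamma^{\pm1}}}{h}=\frac{u_\pm m^{\pm1}}{u_+m-z_0+u_-m^{-1}} .$$

By Lemma 5 and the choice of $z_0$, both functions are regular at $p$. Also by (5), $\Pi_{\alpha\gamma^{\pm1}}$ is the polar divisor of $z_{\alpha\gamma^{\pm1}}$ near $p$. So (9) shows that $\xi$ has coefficients in $K_V$ along all of $Z^{ss}\setminus\Phi$.

The function $1/h$ is also regular at $p$, so $\Phi$ is closed in $Z^{ss}$. The map $Z^{ss}\to(Q^S)^{ss}$ is proper. Hence the image $F$ of $\Phi$ in $\mathcal X$ is closed. It lies in the affine set $G^S/\!/G$, so it is finite. Its points are good characters.

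**Descent.** Push $\xi$ forward by $\psi$, using the Grothendieck trace for proper supports [CR, §2]. This gives a class of degree $3|S|-4=n-1$ on $\pi^{-1}(\mathcal X\setminus F)$, with coefficients in the canonical bundle $K$.

The map $\pi$ is affine, and the Reynolds operator projects $\pi_*K$ onto $(\pi_*K)^G$. By (S3), division by $dg$ maps this sheaf to the reflexive dualizing sheaf $K_{\mathcal X}$. We obtain

$$\bar\xi\in H^{n-1}(\mathcal X\setminus F,K_{\mathcal X}).$$

**Residues.** The composite

$$H^{n-1}(\mathcal X\setminus F,K_{\mathcal X})\to\bigoplus_{\chi\in F}H^n_\chi(\mathcal X,K_{\mathcal X})\to H^n(\mathcal X,K_{\mathcal X})\to\mathbb C$$

is zero. At a smooth point $\chi$, the map from the local summand to $\mathbb C$ is the Grothendieck residue [Li].

By Lemma 6, $\bar\xi$ vanishes near the reducible points of $F$. Near an irreducible point, $\mathcal X$ is smooth. There, by Lemma 6, (7) and (6), $\bar\xi$ is the Gysin image of the 1-form

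$$\frac{\omega_\gamma}{\operatorname{tr}_\gamma-z_0}=\frac1{\operatorname{Tor}_\gamma}\cdot\frac{d\operatorname{tr}_\gamma}{\operatorname{tr}_\gamma-z_0}$$

on $X(M)$. Its residue is $1/\operatorname{Tor}_\gamma$ where $\operatorname{tr}_\gamma=z_0$, and zero elsewhere. The residues sum to zero, so $I_0(z_0)=0$. ∎

## 7. Proof of Theorem B

Take a curve of irreducible characters that is irreducible over $\mathbb Q$. Let $\rho:\Gamma\to\mathrm{SL}_2(\mathbb K)$ be its tautological representation, where $\mathbb K$ is a finite extension of its function field. Put $z=\operatorname{tr}\rho(\gamma)$.

If a discrete valuation ring $\mathcal O$ of $\mathbb K$ contains $z$, then $\rho$ preserves an $\mathcal O$-lattice. Otherwise $\Gamma$ would act nontrivially on a simplicial tree with $\gamma$ elliptic. That would give a closed essential surface or make $\gamma$ a boundary slope [CGLS]. In particular, $z$ is transcendental.

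The integral closure of $\mathbb Z[z]$ in $\mathbb K$ is an intersection of discrete valuation rings. In each, either the residue characteristic is $0$ or the residue of $z$ is transcendental. It suffices to show $d_\gamma\operatorname{Tor}_\gamma\in\mathcal O$ for such a ring. We may enlarge $\mathcal O$ to be complete, with algebraically closed residue field $\mathbb k$.

The residual character is not central. In positive characteristic this follows from transcendence. In characteristic $0$ it holds because, when $b_1(M)=1$, no central character is a limit of irreducible ones [Bé].

By Ribet's lemma, we can choose the lattice so that the reduction is irreducible or a nonsplit extension of distinct characters. Its commutant is then $\mathbb k$. In characteristic $2$, the eigenvalues of $\gamma$ are residually distinct, so we also take $\rho(P)$ diagonal.

Let $\Lambda=\mathrm{Mat}_2(\mathcal O)/\mathcal O$, the dual of $\mathfrak{sl}_2(\mathcal O)$. We claim that $H^0(M;\Lambda\otimes\mathbb k)=0$. An invariant class $X$ satisfies $gXg^{-1}=X+\varphi(g)$ for a homomorphism $\varphi:\Gamma\to\mathbb k$. If the characteristic is not $2$, taking traces gives $\varphi=0$. In characteristic $2$, comparing diagonal entries gives $\varphi(P)=0$, and $P$ generates $H_1(M)$. In both cases $X$ is scalar, which proves the claim.

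So $C^0\to C^1$ is split injective in the cochain complex of $Y$ with coefficients $\Lambda$. Let $\zeta$ generate the free module $H^1$. Let $\vartheta$ generate $H^2$ modulo torsion, and let $\delta\in\mathcal O$ be the order of the torsion of $H^2$. For a primitive $P$-invariant vector $\mathbf v\in\mathfrak{sl}_2(\mathcal O)$, the definition of the torsion gives

$$\operatorname{Tor}_\gamma=\text{unit}\cdot\delta\cdot\frac{\langle\zeta,\mathbf v\otimes\gamma\rangle}{\langle\vartheta,\mathbf v\otimes[\partial M]\rangle}.$$

An element $a\in\mathcal O$ divides the denominator exactly when the cycle $\mathbf v\otimes[\partial M]$ vanishes modulo $a$. By Poincaré–Lefschetz duality, this happens exactly when $\mathbf v$ is $\Gamma$-invariant modulo $a$. So the denominator is a unit unless the residue characteristic is $2$.

In that case $\mathbf v=\operatorname{diag}(1,-1)$. Some $\rho(g)$ has a unit off-diagonal entry, so the denominator divides $2$. Moreover the numerator is congruent modulo $2$ to $\operatorname{tr}\zeta(\gamma)$, and $\operatorname{tr}\circ\,\zeta:\Gamma\to\mathcal O/2$ is a homomorphism. So the numerator is divisible by $2$ when $d_\gamma=1$. This proves integrality.

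Taking field traces down to $\mathbb Q(z)$ gives $I_g\in\mathbb Z[z]$ for $g\ge1$. If $d_\gamma=2$, twisting by the sign character changes $z$ to $-z$ and preserves the torsion, so $I_g$ is even. The case $g=0$ is Theorem A. ∎

## 8. Proof of Theorem C

The link $\mathfrak b(24,5)$ has group $\langle a,\mu\mid aw=wa\rangle$. Here $a$ and $\mu$ are meridians, and

$$w=\mu^{\varepsilon_1}a^{\varepsilon_2}\cdots\mu^{\varepsilon_{23}},\qquad\varepsilon_i=(-1)^{\lfloor5i/24\rfloor}.$$

The linking number is $0$, and the preferred longitude of the first component is $wa^{-3}$. With $f=a\mu$, the filled manifold $M$ has

$$\Gamma=\langle a,f\mid(f^2af^{-3}a)^2f^2=a^4\rangle,\qquad H_1(M)=\mathbb Z^2 .$$

**Hyperbolicity.** The link is not a torus link, so it is hyperbolic. By Ichihara's classification [Ic], the slope $0$ can be exceptional only for links with continued fraction $[2i,j,-2i]$ or $[2i+1,2i+1]$. Their determinants are $4i^2|j|$ and $(2i+1)^2+1$. The only ones of determinant $24$ are $\mathfrak b(24,\pm11)$, which differ from $\mathfrak b(24,\pm5)$. So $M$ is hyperbolic.

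**The character variety.** Put $x=\operatorname{tr}a$, $y=\operatorname{tr}\mu$ and $u=\operatorname{tr}f$. A character is reducible exactly when $\kappa=x^2+y^2+u^2-xyu-4$ vanishes. Let

$$s=\operatorname{tr}(a^{-1}f^3)=(u^2-1)y-ux,$$

$$t=\operatorname{tr}(f^2af^{-3}a)=s\big((u^2-1)x-uy\big)-(u^5-5u^3+5u).$$

By Cayley–Hamilton, the left side of the relation is $(t^2-1)f^2+tf^{-3}-ts\,a^{-1}$. If $a$ and $f$ do not commute, then $1,a,f$ are linearly independent. The relation is then equivalent to

$$F_1:=(t-u)(tu+1)=0,\qquad F_2:=ts-x^3+2x=0,\qquad t(u^3-2u-t)=x^4-3x^2. \tag{11}$$

Both sides of the relation lie on the smooth surface $\det=1$ in the span of $1,a,f$. So locally there are only two equations, and no irreducible character is isolated.

On a component where generically $u\notin\{0,\pm1\}$, there are three cases.

- If $tu=-1$, then (11) gives $xy=u-u^{-1}$ and $x^2+y^2=3$. Hence $\kappa=0$.
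- If $t=u$ and $x^2=u^2$, then $y=2x/u$. Hence $\kappa=0$.
- Otherwise $t=u$, and we get the curve $\mathcal C_*:\ x^2+u^2=3,\ x=yu(u^2-1)$.

If $u=0$ then $t=xy$, and if $u=\pm1$ then $t=xy-u$. In these cases (11) leaves finitely many values for $x$ and $xy$, so a curve must have $x=0$. We get the lines

$$\mathcal C_0:\ x=u=0,\qquad\mathcal C_\pm:\ x=0,\ u=\pm1,$$

which do satisfy (11). Thus every component of irreducible characters is one of these four curves.

**The fibre near $y=\sqrt3$.** The map $(a,f)\mapsto(x,y,u)$ is a submersion at noncommuting pairs. Along the three lines $\operatorname{tr}a^4\ne0$, so $F_1$ and $F_2$ are local equations for $R$ there. Direct differentiation gives

$$\frac{\partial(F_1,F_2)}{\partial(x,u)}=12-3y^2\ \text{ on }\mathcal C_0,\qquad\frac{\partial(F_1,F_2)}{\partial(x,u)}=24-8y^2\ \text{ on }\mathcal C_\pm. \tag{12}$$

So the torsion is defined generically on each line. At $y=\sqrt3$ the point of $\mathcal C_0$ is irreducible, and its torsion is finite and nonzero.

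On $\mathcal C_*$, the number $q=u^2$ satisfies $y^2q(q-1)^2+q-3=0$. At $y^2=3$ this is the cubic $3q^3-6q^2+4q-3$, which is irreducible over $\mathbb Q$. Hence there are six distinct points, and at each of them $\kappa=2-3q(q-1)\ne0$. At these points $tu+1$ and $u^2-x^2$ are nonzero, so the local ideal of (11) contains the two equations of $\mathcal C_*$. Thus $X(M)$ is smooth and reduced there, with local coordinate $y$. These six torsions are also finite and nonzero.

On $\mathcal C_+$ we have $\kappa=y^2-3$. Choose a holomorphic family of representations $\rho_y$ on this line, with $\rho_{\sqrt3}$ reducible and nonabelian. Let $\epsilon$ be the functional $\rho_y(\mu)_0\otimes[\partial M]$ on the 2-cochains of a spine.

We have $H^0(M;\mathfrak g_{\rho_y})=0$ even at $y=\sqrt3$. So $C^0\to C^1$ is injective, and $\epsilon\ne0$ by duality. Up to a nowhere zero holomorphic factor, $\operatorname{Tor}_\mu(\rho_y)$ is therefore the determinant of

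$$(d,\,d\operatorname{tr}_\mu):\ C^1/C^0\longrightarrow\ker\epsilon\oplus\mathbb C .$$

By (12), this map has a kernel at $y=\sqrt3$. So $1/\operatorname{Tor}_\mu$ has a pole there.

The sign twist $a\mapsto-a$, $\mu\mapsto\mu$ takes $\mathcal C_+$ to $\mathcal C_-$ and preserves both $y$ and the torsion. The two poles therefore add, while the other seven terms stay bounded. So for $\gamma=\mu$, the function $I_0(z)$ has a pole at $z=\sqrt3$, and it is not identically zero. ∎

The poles lie where $\mathcal C_\pm$ meets the curve $tu=-1$ of nonabelian reducible representations, which the sum omits. The cohomological hypothesis in Theorem A excludes such curves.
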